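# Lattice 3-polytopes with $n$ lattice points: the largest volumes and the largest width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanco and Santos classified the lattice 3-polytopes of width greater than one with six lattice points, and later those with at most eleven. We extend the extremal part of this classification to an arbitrary number $n$ of lattice points. We prove their conjecture that the maximum normalized volume is $12(n-4)+8$ and is attained by a unique polytope. This includes Duong's conjecture on clean tetrahedra. For every $n\ge12$ there are exactly five such polytopes of volume at least $12(n-4)$. We also show that the maximum width is $\lfloor(12n)^{1/3}+1/36\rfloor$ for all $n$ outside a set of density zero.

## 1. Introduction

The *size* of a lattice polytope is its number of lattice points. The *width* of a convex body is the minimum length of its image under a nonzero integer linear functional. We write $\operatorname{vol}$ for the volume that gives the lattice covolume one, and $\operatorname{Vol}=d!\operatorname{vol}$ in dimension $d$. A lattice polytope is *clean* if its only boundary lattice points are its vertices, and *hollow* if it has no interior lattice point. Equivalence means affine unimodular equivalence. A *projection* is an affine map taking $\mathbb Z^3$ onto $\mathbb Z^2$.

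### Previous results

A lattice 3-polytope of width greater than one has size $n\ge5$. There are 9 classes of size five, all of width two [BS1]. There are 76 of size six, 74 of width two and two of width three [BS2]. The classification was continued by computer up to size eleven in [BS3].

For $5\le n\le11$, the maximum of $\operatorname{Vol}$ is $12(n-4)+8$ and is attained by a unique polytope. Blanco and Santos conjectured that this holds for all $n$ [BS3]. Earlier, Duong [D] had conjectured the bound $12k+8$ for clean tetrahedra with $k\ge1$ interior lattice points. Curcic checked that bound for $k\le35$ (see [BS2]). The best general bound I know is $\operatorname{Vol}\le36(k+1)$ for polytopes with $k\ge1$ interior lattice points, completed by Liu, Tang, Tao and Zhang [LTTZ]. In terms of size it gives $36(n-3)$.

Let $W(n)$ be the maximum width of a lattice 3-polytope of size $n$. Its values for $n=5,\dots,11$ are $2,3,3,3,3,4,4$ [BS3]. Aliev [A] proved that a convex body of width $w$ in $\mathbb R^3$ has $\operatorname{vol}\ge w^3/12$, and that this is sharp. With standard covering estimates this gives $W(n)=(12n)^{1/3}+O(1)$.

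### New results

Define three families of tetrahedra, each of normalized volume $V$:
$$
\begin{aligned}
A_V&=\operatorname{conv}\{(-1,-1,V),(1,0,0),(0,1,0),(-1,1,0)\},\\
B_V&=\operatorname{conv}\{(-1,-1,0),(2,-1,V),(0,1,0),(-1,0,0)\},\\
C_V&=\operatorname{conv}\{(-1,-1,1),(2,-1,V/2+1),(0,1,0),(-1,1,0)\}.
\end{aligned}
$$

**Theorem 1.** *Let $P$ be a lattice 3-polytope of size $n$ and width greater than one.*

*(a) $\operatorname{Vol}P\le12n-40$, with equality if and only if $P$ is equivalent to $C_{12n-40}$.*

*(b) For each $n\ge12$, exactly five classes of such $P$ have $\operatorname{Vol}P\ge12n-48$. They are*
$$C_{12n-40},\quad B_{12n-41},\quad A_{12n-43},\quad A_{12n-47},\quad B_{12n-47}.$$
*All five are clean tetrahedra of width two.*

*(c) If $n\ge7$ and $\operatorname{Vol}P>10n-26$, then $P$ projects onto a lattice polygon with exactly one interior lattice point. In particular, its width is two or three.*

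**Theorem 2.** *The minimum size $\nu(w)$ of a lattice 3-polytope of width at least $w\in\mathbb N$ satisfies*
$$\nu(w)=\frac{w^3}{12}-\frac{w^2}{144}+o(w^2).$$
*Consequently $W(n)=\lfloor(12n)^{1/3}+\frac1{36}+o(1)\rfloor$, and $W(n)=\lfloor(12n)^{1/3}+\frac1{36}\rfloor$ for all $n$ outside a set of density zero. Moreover, $W(n)^3\le20n-52$ for every $n\ge5$.*

Theorem 1 rests on the following Pick-type inequalities.

**Theorem 3.** *Let $P$ be a lattice 3-polytope with $k\ge1$ interior lattice points and $b$ boundary lattice points, $g$ of which lie in relative interiors of facets.*

*(i) $\operatorname{Vol}P\le12k+b+g+6$.*

*(ii) If $k\ge2$, then $\operatorname{Vol}P\le12k+b+g+5$.*

*(iii) If $k\ge2$ and $P$ does not project onto a polygon with exactly one interior lattice point, then $\operatorname{Vol}P\le10k+b+g+10$.*

Let $\Delta_d$ be the standard simplex. Equality holds in (i) for $4\Delta_3$, and in (ii) for $3\Delta_2\times[0,k+1]$. Since $g\le b-4$, part (i) also gives the Ehrhart inequality $h_2^*-h_1^*\le9h_3^*+9$ for $h_3^*\ge1$, conjectured by Balletti [Bal].

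These results do not enumerate all polytopes of any size above eleven, and the error term in Theorem 2 is not made effective. No new computer calculation is used.

## 2. Proof of Theorem 3

We interpret $\operatorname{Vol}P$ as the Euler characteristic of an affine surface, and apply Noether's formula to its minimal model. These minimal models and their Chern numbers have been studied by Batyrev [Bat] and Bohnert [Bo], among others. Only the following classical facts are needed.

**Toric hypersurfaces** [Kh, DK]. A Laurent polynomial $f$ is *nondegenerate* if, for every face of its Newton polytope $R$ (including $R$), the corresponding truncation of $f$ has no singular zero in the torus. For any fixed support this is a nonempty Zariski-open condition.

Suppose $f$ is nondegenerate and $R$ has full dimension $d\in\{2,3\}$. Let $Z=\{f=0\}\subset(\mathbb C^*)^d$. Let $X$ be its closure in a smooth projective toric variety whose fan refines the normal fan of $R$. Then:

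- $X$ is smooth and connected. It meets each torus orbit in the zero set of the corresponding truncation of $f$.
- The Euler characteristic of $Z$ is $e(Z)=(-1)^{d-1}\operatorname{Vol}R$.
- The forms $\omega_m=\operatorname{Res}\bigl(\frac{x^m}{f}\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}\bigr)$, for $m\in\operatorname{int}R\cap\mathbb Z^d$, are a basis of $H^0(X,K_X)$. They vanish nowhere on $Z$.
- If $d=3$, then $H^1(X,\mathcal O_X)=0$.

**Surfaces** [BHPV]. Noether's formula is $K^2+e=12\chi(\mathcal O)$. A minimal projective surface with $p_g\ge1$ has $K^2\ge0$. If $K^2>0$, it is of general type and $K^2\ge2p_g-4$. If $K^2=0$ and $p_g\ge2$, it has an elliptic fibration.

Choose $f$ generic with support $P\cap\mathbb Z^3$. Define $Z\subset X$ as above, and put $D=X\setminus Z$.

**Step 1: the boundary curve.** Let $F$ be the number of facets of $P$. For an edge $\epsilon$, let $\ell_\epsilon$ be its lattice length, and let $t_\epsilon$ be the number of rays of the fan in the relative interior of its normal cone. Pick's and Euler's formulas give
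$$\sum_{\text{facets }G}\operatorname{Vol}G=2b-4,\qquad \sum_\epsilon\ell_\epsilon=b-g+F-2.$$

Stratify $D$ by torus orbits. A facet $G$ contributes one irreducible curve of Euler characteristic $-\operatorname{Vol}G$. An edge contributes $\ell_\epsilon t_\epsilon$ copies of $\mathbb C^*$ and $\ell_\epsilon(t_\epsilon+1)$ points. Vertices contribute nothing. Thus $D$ has $r_X=F+\sum\ell_\epsilon t_\epsilon$ irreducible components, and
$$e(D)=-(2b-4)+\sum_\epsilon\ell_\epsilon(t_\epsilon+1)=r_X+2-b-g.$$
Since $\chi(\mathcal O_X)=k+1$, Noether's formula gives
$$\operatorname{Vol}P=e(X)-e(D)=12k+b+g+10-K_X^2-r_X.$$

**Step 2: the minimal model.** Let $X\to S$ be the contraction to a minimal surface. Every holomorphic 2-form on $X$ is pulled back from $S$, so it vanishes along every contracted curve. Since $k\ge1$, there is a form $\omega_m$, and it has no zero on $Z$. Therefore all contracted curves lie in $D$, and $Z$ is an open subset of $S$.

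Each blow-down raises $K^2$ by one and removes one boundary component. If $\Gamma_1,\dots,\Gamma_r$ are the irreducible curves in $S\setminus Z$, we obtain
$$\operatorname{Vol}P=12k+b+g+10-K_S^2-r.\tag{1}$$

**Step 3: $r\ge4$.** Monomials are units on $Z$. Hence $u\mapsto\operatorname{div}(x^u)$ defines a homomorphism $\mathbb Z^3\to\bigoplus\mathbb Z\Gamma_i$. It is injective. Otherwise some $x^u$ with $u\ne0$ would be constant on $Z$, so $f$ would divide a binomial, contradicting $\dim P=3$.

The image lies in the kernel of intersection with an ample class $H$, and $H\cdot\Gamma_i>0$. Thus $r\ge4$, and (1) proves (i).

If $K_S^2>0$, the bounds $K_S^2\ge1$ and $K_S^2\ge2k-4$ prove (ii) and (iii).

**Step 4: the case $k\ge2$ and $K_S^2=0$.** By convexity, two interior lattice points $m,m'$ differ by a primitive vector. Choose coordinates with $m'-m=(0,0,1)$, so that $x_3=\omega_{m'}/\omega_m$.

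The surface $S$ has an elliptic fibration, and $K_S$ restricts trivially to its smooth fibers. Hence the nonconstant function $x_3$ is pulled back from the base. It defines a morphism $S\to\mathbb P^1$ whose general fiber $\Phi$ is a disjoint union of smooth curves of genus one.

The intersection $\Phi\cap Z$ is dense in $\Phi$ and is given by $f(x_1,x_2,c)=0$ for a general $c$. The Newton polygon of this polynomial is the projection $Q$ of $P$ along the third axis. Its coefficients are linear combinations of disjoint sets of coefficients of $f$, so it is nondegenerate for generic $f$ and general $c$. Only finitely many directions $m'-m$ occur, so this can be ensured when choosing $f$.

The curve is therefore irreducible, and its genus is the number of interior lattice points of $Q$. That number must be one. Thus this case does not occur in (iii).

Finally, intersection with $H$ and intersection with $\Phi$ are linearly independent functionals on $\bigoplus\mathbb Z\Gamma_i$. Indeed, the fiber over $0$ is supported on the $\Gamma_i$, has positive intersection with $H$, and has zero intersection with $\Phi$. Also, a general $\Phi$ meets some $\Gamma_i$, because the affine surface $Z$ contains no complete curve.

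Both functionals vanish on the rank-three subgroup of Step 3. Hence $r\ge5$, and (1) proves (ii). ∎

## 3. Proof of Theorem 1

There are sixteen classes of lattice polygons with exactly one interior lattice point [PR]. All have normalized area at most 9 and width at most three. Exactly seven are quadrilaterals.

**Lemma 4.** *For each $k\ge1$, the following ten tetrahedra are clean and have $k$ interior lattice points:*
$$A_{12k\pm1},\quad A_{12k\pm5},\quad B_{12k\pm1},\quad B_{12k\pm7},\quad C_{12k\pm8}.$$
*Conversely, let $T$ be a clean tetrahedron with $k\ge2$ interior lattice points and $\operatorname{Vol}T>9(k+1)$. If $T$ projects onto a polygon $Q$ with exactly one interior lattice point, then $T$ is equivalent to one of these ten.*

*Proof.* We prove the converse. The calculations will also prove the first assertion.

Let the projection forget $z$, and let the interior lattice point of $Q$ be $0$. Write $h(q)$ for the length of the fiber over $q\in Q$. All interior lattice points of $T$ lie over $0$, so $1<h(0)\le k+1$.

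If $T$ had a vertical facet, the maximum of $h$ would be attained on that facet. The facet is a unimodular triangle, so this would give $h\le1$. Thus no three projected vertices are collinear. If $Q$ were a triangle, the fourth vertex would project to $0$, giving $\operatorname{Vol}T=\operatorname{Vol}Q\cdot h(0)\le9(k+1)$.

So $Q$ is a quadrilateral. Let $p$ be the intersection of its diagonals. The graph of $h$ is a pyramid with apex over $p$. For an edge $\epsilon$ of $Q$, let $L_\epsilon$ be the affine function vanishing on $\epsilon$ with $L_\epsilon(0)=1$. Then $h=h(p)\min_\epsilon L_\epsilon/L_\epsilon(p)$, and
$$\operatorname{Vol}T=\operatorname{Vol}Q\cdot h(p)=\kappa\, h(0),\qquad \kappa=\operatorname{Vol}Q\cdot\max_\epsilon L_\epsilon(p).$$

The seven quadrilaterals are as follows. They are distinguished by the pair $(\operatorname{Vol}Q,\kappa)$.

| Type | Vertices | $\operatorname{Vol}Q$ | $p$ | $\kappa$ |
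|---|---|---|---|---|
| | $(0,-1),(1,0),(0,1),(-1,0)$ | 4 | $(0,0)$ | 4 |
| | $(-1,-1),(1,0),(0,1),(-1,0)$ | 4 | $(-1/2,0)$ | 6 |
| | $(-1,-1),(1,-1),(0,1),(-1,1)$ | 6 | $(-1/3,1/3)$ | 8 |
| | $(-1,-1),(1,-1),(1,1),(-1,1)$ | 8 | $(0,0)$ | 8 |
| A | $(-1,-1),(1,0),(0,1),(-1,1)$ | 5 | $(-1/5,3/5)$ | 12 |
| B | $(-1,-1),(2,-1),(0,1),(-1,0)$ | 7 | $(-4/7,-1/7)$ | 12 |
| C | $(-1,-1),(2,-1),(0,1),(-1,1)$ | 8 | $(-1/4,1/2)$ | 12 |

Only the last three have $\kappa>9$. A lattice tetrahedron over $Q$ is clean exactly when the fiber over each non-vertex lattice point of $Q$ has no integer endpoint. We may reflect $z$ and add integer affine functions of $x,y$ to it.

*Type A.* The last three vertices of $Q$ form a unimodular triangle, so we may take $T=A_V$ with $V>0$. The fiber over $(-1,0)$ is $\{V/2\}$, and the fiber over $0$ is $[V/4,V/3]$. Cleanness means $\gcd(V,6)=1$. Then $k=\lfloor V/3\rfloor-\lfloor V/4\rfloor$, which is equivalent to $V-12k\in\{\pm1,\pm5\}$.

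*Type B.* In the same way we may take $T=B_V$ with $V>0$. The fibers over the non-vertex boundary points are at heights $V/3$, $2V/3$ and $V/2$. The fiber over $0$ is $[V/6,V/4]$. Cleanness means $\gcd(V,6)=1$. Then $k=\lfloor V/4\rfloor-\lfloor V/6\rfloor$, which is equivalent to $V-12k\in\{\pm1,\pm7\}$.

*Type C.* Make the last two heights zero. Primitivity of the edges forces the first two heights to be odd. After adding a multiple of $1-y$ and possibly reflecting, they are $1$ and $2m+1$ with $m>0$. Thus $T=C_{4m}$. The fiber over $0$ is $[\frac12+\frac m3,\frac12+\frac{2m}3]$, and cleanness means $3\nmid m$. The fiber then contains exactly $k$ integers if and only if $m=3k\pm2$. ∎

**Lemma 5.** *A hollow lattice 3-polytope $P$ of size $n$ and width greater than one has $\operatorname{Vol}P\le\max\{36,4n-12\}$.*

*Proof.* By [AWW, AKW] (see also [NZ]), either $P$ lies in one of twelve polytopes of normalized volume at most 36, or it projects onto $2\Delta_2$. Consider the second case. Let $q_1,q_2,q_3$ be the vertices of $2\Delta_2$, and let $m_i$ be the midpoint of the edge opposite $q_i$.

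The upper boundary of $P$ is the graph of a concave function $u$, affine on the cells of some unimodular triangulation of $2\Delta_2$. Up to symmetry there are two such triangulations. They give $6\int u$ the respective values
$$\sum u(q_i)+3\sum u(m_i)$$
and
$$2u(q_1)+u(q_2)+u(q_3)+4u(m_1)+2u(m_2)+2u(m_3).$$
By concavity, both are at most $4\sum u(m_i)$. Apply the same argument to the negative of the lower boundary and add. We get $\operatorname{Vol}P\le4\sum h(m_i)$, where $h$ is the fiber length.

The fiber over $m_i$ has endpoints in $\frac12\mathbb Z$, so it contains at least $h(m_i)$ lattice points. At least three further lattice points lie over the $q_i$. Hence $\sum h(m_i)\le n-3$. ∎

*Proof of Theorem 1.* Suppose $n\ge7$ and $\operatorname{Vol}P>10n-26$. Lemma 5 excludes $k=0$. Recall that $n=k+b$, $b\ge4$ and $g\le b-4$. If $k=1$, Theorem 3(i) gives $\operatorname{Vol}P\le2n+12$, a contradiction. So $k\ge2$. The bound in Theorem 3(iii) is at most
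$$10k+2b+6=10n-8b+6\le10n-26.$$
Hence $P$ has the projection asserted in (c).

Suppose in addition that $\operatorname{Vol}P\ge12n-48$. Theorem 3(ii) gives $\operatorname{Vol}P\le12n-10b+1$, which forces $b=4$. Thus $P$ is a clean tetrahedron with $k=n-4$. Since $10n-26>9(k+1)$, Lemma 4 shows that $P$ is one of the five tetrahedra in (b).

These five have width two, attained by the functional $y$. The two of equal volume are inequivalent, because their projections along the line of interior lattice points have different areas.

For $n\ge12$ we have $12n-48>10n-26$, which proves (b). For $n\ge8$ we have $12n-40>10n-26$, which proves (a). For $n=5,6,7$, the bound and uniqueness in (a) are part of the result of [BS3] stated in the introduction, and Lemma 4 identifies the maximizer. ∎

## 4. Proof of Theorem 2

Work in $\mathbb R^4/\mathbb R(1,1,1,1)$, with the lattice $\Lambda$ generated by $e_1,\dots,e_4$. The integer functionals are the vectors $\mu\in\mathbb Z^4$ with coordinate sum zero. The tetrahedron
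$$\Delta=\tfrac12\operatorname{conv}\{e_1,e_2,e_3,e_4\}$$
has width 1 and $\operatorname{vol}\Delta=1/12$. Its primitive outer facet normals are
$$N_j(x)=x_1+x_2+x_3+x_4-4x_j.$$
In this section $i,j,k,l$ denote distinct indices in $\{1,2,3,4\}$.

We first count lattice points in lattice tetrahedra close to $w\Delta$ and minimize that count. We then reduce the general problem to such tetrahedra.

### 4.1 Tetrahedra close to $w\Delta$

Let $w\to\infty$. Consider integers $y_{ij}=w/2+o(w)$ such that
$$E_{ij}:=y_{ij}+y_{ji}-w\ge0.$$
Put
$$E=\sum_{i<j}E_{ij},\qquad v_i=-\sum_{j\ne i}y_{ij}e_j=\frac w2e_i+o(w),\qquad T=\operatorname{conv}\{v_1,\dots,v_4\}.$$

On vectors with coordinate sum zero, define the bilinear form $M(\lambda,\mu)=\langle\mu,\sum\lambda_iv_i\rangle$. In the basis $e_1-e_4,e_2-e_4,e_3-e_4$, we have $\operatorname{Vol}T=|\det M|$. The symmetric part $G$ of $M$ is given by
$$G(\mu,\mu)=-\sum_{i<j}(w+E_{ij})\mu_i\mu_j=\frac w2|\mu|^2-\sum_{i<j}E_{ij}\mu_i\mu_j.$$
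It is positive definite for large $w$. If $\xi$ is the axial vector of the antisymmetric part of $M$, then
$$\det M=\det G+\xi^{\mathsf T}G\xi\ge\det G.\tag{2}$$

Now $\det G$ is a homogeneous cubic in the six numbers $w+E_{ij}$, invariant under relabelling the four indices. Its value at $(1,\dots,1)$ is $1/2$. By Euler's identity, each partial derivative there is $1/4$. The mean value theorem therefore gives
$$\operatorname{vol}T\ge\frac{w^3}{12}+\Bigl(\frac1{24}-o(1)\Bigr)Ew^2.\tag{3}$$

For an unordered triple of numbers with integer differences, define
$$\varepsilon(a,a,a)=\tfrac12,\qquad\varepsilon(a,a,a-d)=-\frac1{6d}\quad(d\ne0),$$
and put $\varepsilon=0$ if the three entries are distinct. Let $\varepsilon_j$ be the value of $\varepsilon$ on the triple
$$N_j(v_i)=3y_{ij}-y_{ik}-y_{il}\qquad(i\ne j).$$

**Lemma 6.** $\displaystyle |T\cap\Lambda|=\operatorname{vol}T+\frac{w^2}{8}\sum_j\varepsilon_j+o(w^2)$.

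*Proof.* Let $U$ be uniformly distributed in a fixed fundamental parallelepiped centered at $0$. Then
$$|T\cap\Lambda|-\operatorname{vol}T=\sum_{x\in\Lambda}\bigl(\mathbf 1_T(x)-\Pr(x+U\in T)\bigr).$$
Only points within bounded distance of $\partial T$ contribute. Those within bounded distance of an edge contribute $O(w)$ in total. For each remaining point, we may replace $T$ by the half-space of the nearby facet.

For the facet opposite $v_j$, choose lattice coordinates $(z,t)\in\mathbb R^2\times\mathbb R$ with $t=N_j$. The facet is the graph $t=\varphi(z)$ over a triangle $R$ of area $(1+o(1))w^2/8$ and perimeter $O(w)$. The tetrahedron lies below this graph, and $\nabla\varphi=o(1)$.

Write $U=(U_z,U_t)$. Summing over the column above $z\in\mathbb Z^2$ gives
$$\lfloor\varphi(z)\rfloor-\mathbb E\lfloor\varphi(z)+\nabla\varphi\cdot U_z-U_t\rfloor=\tfrac12-\{\varphi(z)\}+o(1),$$
uniformly in $z$. Here we used that $U_t$ has bounded density, has mean zero, and is uniform modulo 1.

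If $\varphi$ is constant, it is an integer, and the facet contributes $(\frac12+o(1))\operatorname{area}R$, as required.

Otherwise, only $o(w)$ of the lines $\varphi\in\mathbb Z$ pass near $R$, and they meet $o(w^2)$ unit squares there. On every other unit square, $\{\varphi\}$ varies by $o(1)$. So the facet contributes $\int_R(\frac12-\{\varphi\})+o(w^2)$.

Let $a_1\le a_2\le a_3$ be the integer values of $\varphi$ at the vertices of $R$. The value of $\varphi$ at a uniform random point of $R$ has the triangular density $p$ with endpoints $a_1,a_3$ and mode $a_2$. This density is affine between consecutive integers, so
$$\int_m^{m+1}\bigl(\tfrac12-\{t\}\bigr)p(t)\,dt=\frac{p(m^+)-p((m+1)^-)}{12}.$$
Summing over $m$ gives $(p(a_1^+)-p(a_3^-))/12$. The density at an endpoint is $2/(a_3-a_1)$ if that endpoint equals $a_2$, and is zero otherwise. Hence this sum is $\varepsilon_j$. ∎

**Lemma 7.** $\displaystyle \frac E3+\sum_j\varepsilon_j\ge-\frac1{18}$.

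*Proof.* Each $\varepsilon_j$ is at least $-1/6$, so we may assume $E\le1$. Put
$$a_{ij}=\tfrac12(y_{ij}-y_{ji}),\qquad \rho_i=\sum_{j\ne i}a_{ij},\qquad b_{ij}=4a_{ij}-\rho_i+\rho_j.$$
Then $b_{ij}=-b_{ji}\in\frac12\mathbb Z$ and $\sum_{i\ne j}b_{ij}=0$. Up to adding a constant to all its entries, the triple defining $\varepsilon_j$ is
$$H_j=\Bigl(b_{ij}+\tfrac12(3E_{ij}-E_{ik}-E_{il})\Bigr)_{i\ne j}.$$

*Case $E=1$.* Say $E_{12}=1$. Then
$$H_1=(b_{21}+\tfrac32,\,b_{31},\,b_{41}),\qquad H_3=(b_{13}-\tfrac12,\,b_{23}-\tfrac12,\,b_{43}),$$
and similarly for $H_2$ and $H_4$. The entries of $H_1,H_2,H_3,H_4$ sum to $\frac32,\frac32,-1,-1$, respectively.

Suppose $H_j$ is a permutation of $(a,a,a-d)$ with $d>0$. Since $2a\in\mathbb Z$, these sums show that $d\equiv0\pmod3$ if $j\in\{1,2\}$, and $d\equiv1\pmod3$ if $j\in\{3,4\}$. Hence, unless $\varepsilon_3=\varepsilon_4=-1/6$,
$$\sum\varepsilon_j\ge-\frac2{18}-\frac16-\frac1{24}>-\frac13.$$

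In the remaining case, $H_3$ and $H_4$ are permutations of $(0,0,-1)$. Thus $b_{31},b_{41}\in\{\pm\frac12\}$. The first entry of $H_1$ is $\frac32-b_{31}-b_{41}$. It is strictly the largest entry unless all three are equal, so $\varepsilon_1\ge0$. Likewise $\varepsilon_2\ge0$, and again $\sum\varepsilon_j\ge-1/3$.

*Case $E=0$.* For $(i,j,k,l)$ an even permutation, put $\tau_i=a_{jk}+a_{kl}+a_{lj}$. Direct expansion gives, for such permutations,
$$b_{ij}=\tau_k-\tau_l,\qquad \sum\tau_i=0,\qquad \tau_i\in\tfrac w2+\mathbb Z.$$
Relabelling permutes the $\tau_i$ and multiplies them by the sign of the permutation. Since the reversal $(14)(23)$ is even, we may assume $\tau_1\le\tau_2\le\tau_3\le\tau_4$. If $p<q<r$ are the indices other than $j$, then up to order
$$H_j=(-1)^{j+1}(\tau_q-\tau_p,\ \tau_r-\tau_q,\ \tau_p-\tau_r).$$

If some $H_j$ is constant, then $\sum\varepsilon_j\ge0$. Otherwise, $\varepsilon_j$ is nonzero only when $\tau_p,\tau_q,\tau_r$ is an arithmetic progression. If its difference is $m\ge1$, then $\varepsilon_j=(-1)^j/(18m)$.

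Thus only $\varepsilon_1$ and $\varepsilon_3$ can be negative. If at most one is, we are done. If both are, then
$$\tau=(c-2m,\ c,\ c+m,\ c+2m),\qquad 4c+m=0.$$
Since $2c\in\mathbb Z$, the integer $m$ is even. Hence $\varepsilon_1+\varepsilon_3=-1/(12m)\ge-1/24$. ∎

Combining (3) with Lemmas 6 and 7 gives
$$|T\cap\Lambda|\ge\frac{w^3}{12}-\frac{w^2}{144}-o(w^2).\tag{4}$$
Indeed, for $E\le2$ the error in (3) is $o(w^2)$. For $E\ge3$, the bound $\sum\varepsilon_j\ge-2/3$ already suffices.

### 4.2 The upper bound on $\nu(w)$

Let $c=1$ for even $w$ and $c=3/2$ for odd $w$. Define integers $y_{ij}=w/2+a_{ij}$, where $a_{ji}=-a_{ij}$ and
$$a_{12}=a_{13}=a_{14}=c,\qquad a_{43}=c-1,\qquad a_{24}=c,\qquad a_{32}=c+1.$$
Then $E=0$ and $\tau=(-3c,c-1,c,c+1)$. Hence $\varepsilon_1=-1/18$, and the other $\varepsilon_j$ vanish. The vector $\xi$ in (2) is bounded, so $\operatorname{vol}T=w^3/12+O(w)$. Lemma 6 gives
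$$|T\cap\Lambda|=\frac{w^3}{12}-\frac{w^2}{144}+o(w^2).$$

For a nonzero integer functional $\mu$, we have
$$\frac w2\sum\mu_i^2=\sum\mu_i\langle\mu,v_i\rangle\le\frac12\Bigl(\sum|\mu_i|\Bigr)\Bigl(\max_T\mu-\min_T\mu\Bigr).$$
Since $\sum\mu_i^2\ge\sum|\mu_i|$, the width of $T$ is at least $w$. This proves the upper bound.

### 4.3 The shape of minimizers

We use Aliev's reverse isodiametric theorem [A]: every convex body in $\mathbb R^3$ has a volume-preserving linear image $K$ with $\operatorname{vol}K\ge\frac{\sqrt2}{12}(\operatorname{diam}K)^3$. The next lemma follows the deduction of his width inequality from this theorem and identifies the equality case.

**Lemma 8.** *A convex body $K$ of width at least 1 with $\operatorname{vol}K=1/12$ is equivalent to a translate of $\Delta$.*

*Proof.* By Aliev's theorem, we may choose a Euclidean structure in which $\Lambda$ has covolume one and $D=\operatorname{diam}K\le2^{-1/6}$. Each nonzero dual lattice vector $\mu$ satisfies
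$$1\le\max_K\mu-\min_K\mu\le D|\mu|.$$
By Gauss's theorem, a lattice of covolume one in $\mathbb R^3$ has minimum length at most $2^{1/6}$, with equality only for the face-centered cubic lattice. So the dual lattice is face-centered cubic, $D=2^{-1/6}$, and equality holds above for its six pairs of minimal vectors. Thus $K$ contains a segment of length $D$ in each of these six directions.

Any three of the segments with independent directions have determinant $\pm D^3/\sqrt2=\pm1/2$. The convex hull of three segments has volume at least one sixth of the absolute determinant, as one sees by Steiner symmetrization. Therefore $K$ is the convex hull of every such triple.

Any four of the six directions contain an independent triple. Hence each vertex of $K$ is an endpoint of at least three of the segments. There are twelve endpoints, counted with multiplicity, so $K$ is a tetrahedron and the segments are its edges.

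Thus $K$ is regular, and the dual lattice is generated by $2^{1/3}$ times its edge vectors. This determines the pair $(K,\Lambda)$ up to linear isomorphism and translation of $K$. The pair $(\Delta,\Lambda)$ satisfies the same hypotheses, so the lemma follows. ∎

Let $P=P_w$ have width at least $w$ and size $\nu(w)$. It suffices to prove the lower bound along a subsequence of any given sequence $w\to\infty$.

By the flatness theorem, there is $s=O(1/w)$ such that the lattice translates of $-sP$ cover space. Choose a measurable fundamental domain $\Omega\subset-sP$. Then $(1-s)P\subset(P\cap\Lambda)+\Omega$, which gives the standard estimate
$$(1-s)^3\operatorname{vol}P\le|P\cap\Lambda|.$$
Together with Section 4.2 and Aliev's width inequality, this shows that $\operatorname{vol}(P/w)\to1/12$.

Put $K=P/w$. The width of $K$ in direction $\mu$ is a norm whose unit ball is $(K-K)^\circ$. By John's theorem, this ball has volume bounded below by a positive constant. Its successive minima are at least 1, so by Minkowski's second theorem they are bounded above. The dual lattice therefore has a basis of bounded norm.

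After lattice equivalences, the bodies $P/w$ are thus uniformly bounded. By Blaschke's selection theorem and Lemma 8, we may pass to a subsequence and apply further lattice equivalences so that
$$P/w\longrightarrow\Delta.$$
In particular, $P$ has diameter $O(w)$, and so
$$\operatorname{vol}P=|P\cap\Lambda|+O(w^2)\le w^3/12+O(w^2).\tag{5}$$

### 4.4 Reduction to a tetrahedron

Let $y_{ij}=\max_P(x_i-x_j)$, attained at a vertex $p_{ij}$ of $P$. The functional $x_i-x_j$ has its unique maximum on $\Delta$ at $e_i/2$. Hence
$$p_{ij}=\tfrac w2e_i+o(w),\qquad y_{ij}=\tfrac w2+o(w),\qquad y_{ij}+y_{ji}\ge w.$$
Form $T$ from these integers as in Section 4.1. Since $(x_i-x_j)(v_i)=y_{ij}$ for every $j\ne i$, we have
$$p_{ij}=v_i+\alpha e_k+\beta e_l$$
with integers $\alpha,\beta\ge0$ depending on $i,j$. Let $\delta=o(w)$ be the largest of the twelve sums $\alpha+\beta$.

If $\delta=0$, then $T\subset P$, and (4) gives the lower bound. Assume $\delta\ge1$.

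Write $T=\{L_1\le1,\dots,L_4\le1\}$, where $L_j$ is linear and $\frac w2L_j\to N_j$. For large $w$,
$$L_j(p_{ij})\ge1+(\alpha+\beta)/w.\tag{6}$$
Let $\Sigma_j=\operatorname{conv}(\{0\}\cup\{p_{ij}:i\ne j\})\subset P$.

**The set $P\setminus T$ is large.** Choose $j$ for which some $p_{ij}$ attains $\delta$. The part of $\Sigma_j$ where $L_j\le1$ has volume
$$\frac{\operatorname{vol}\Sigma_j}{\prod_{i\ne j}L_j(p_{ij})}\le\frac{\operatorname{vol}\Sigma_j}{1+\delta/w}.$$
Since $\operatorname{vol}\Sigma_j\sim w^3/48$, we get $\operatorname{vol}(P\setminus T)\ge\delta w^2/50$ for large $w$.

**The set $T\setminus P$ lies within $O(\delta)$ of the edges of $T$.** Each $v_i$ is within $O(\delta)$ of $P$, and $P$ contains a ball about $0$ of radius proportional to $w$. Thus $T\subset(1+O(\delta/w))P$. A point $x\in T\setminus P$ can therefore be written, for some $j$, as
$$x=\sum_{i\ne j}\lambda_iv_i,\qquad\lambda_i\ge0,\qquad 1-O(\delta/w)\le\sum\lambda_i\le1.$$
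Also write $x=\sum_{i\ne j}\lambda_i'p_{ij}$. Then $\lambda_i'=\lambda_i+O(\delta/w)$. If every $\lambda_i'$ were nonnegative, (6) would give $\sum\lambda_i'\le L_j(x)\le1$, so $x\in\Sigma_j\subset P$. Hence some $\lambda_i'$ is negative. The corresponding $\lambda_i$ is $O(\delta/w)$, which proves the claim.

It follows that both the volume of $T\setminus P$ and its number of lattice points are $O(\delta^2w)$. Using (3) and $\delta=o(w)$, we obtain
$$\operatorname{vol}P\ge\frac{w^3}{12}+\Bigl(\frac1{50}-o(1)\Bigr)\delta w^2.$$
By (5), $\delta$ is bounded. Therefore $|P\cap\Lambda|\ge|T\cap\Lambda|-O(w)$, and (4) completes the proof of the formula for $\nu(w)$.

### 4.5 The maximum width

A lattice polytope $P$ is contained in lattice polytopes of every larger size. To see this, start with a large lattice polytope containing $P$. Repeatedly delete a vertex outside $P$ and take the convex hull of the remaining lattice points. Each step lowers the size by exactly one.

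Thus $W(n)=\max\{w:\nu(w)\le n\}$. The formula for $\nu(w)$ says that
$$(12\nu(w))^{1/3}=w-\tfrac1{36}+o(1).$$
This gives $W(n)=\lfloor(12n)^{1/3}+\frac1{36}+o(1)\rfloor$. The sequence $(12n)^{1/3}$ is equidistributed modulo 1, so the $o(1)$ affects the floor only on a set of density zero.

Finally, $W(n)^3\le20n-52$ is immediate when $n\ge5$ and $W(n)\le3$. If $P$ has width $w\ge4$, its size $n$ is at least 7 by [BS1, BS2]. Aliev's inequality and Theorem 1(c) then give $w^3\le2\operatorname{Vol}P\le20n-52$. ∎
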